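\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\def\cB{\mathcal{B}} \def\cN{\mathcal{N}} \def\cO{\mathcal{O}}
\def\cP{\mathcal{P}} \def\cQ{\mathcal{Q}} \def\cV{\mathcal{V}}
\def\cW{\mathcal{W}} \def\cX{\mathcal{X}} \def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}} \def\R{\mathbb{R}} \def\ee{\varepsilon}
\def\ri{{\rm i}} \def\re{{\rm e}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1}.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Newhouse regions and subsumed homoclinic connections in piecewise-linear maps.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simpson and Tuffley obtained infinitely many asymptotically stable periodic solutions in continuous piecewise-linear maps as a codimension-three phenomenon. We prove that infinite coexistence is in fact locally generic. For every $N \ge 2$, the parameter space of the $N$-dimensional border-collision normal form has an open set in which a residual set of maps have infinitely many asymptotically stable periodic solutions. This is impossible for $N = 1$, and for $N \ge 3$ the maps can be homeomorphisms. The open sets arise from a heteroclinic cycle between a saddle and a focus, of which we give an exact example. We also extend the equivalence of Simpson and Tuffley for single-round periodic solutions to arbitrary itineraries, remove non-degeneracy assumptions from it, and obtain necessary conditions for an arbitrary hyperbolic spectrum.
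\end{abstract}

%=====================================================================
\section{Introduction}

A basic question about a family of maps is how exceptional it is for infinitely many attractors to coexist. For smooth maps it is not exceptional in the topological sense. Near a homoclinic tangency of a dissipative saddle there are open sets of parameter values, the Newhouse regions, in which tangencies are dense and a residual set of maps have infinitely many sinks \cite{Ne74,Ro83}.

A second route to such regions uses heterodimensional cycles, which connect periodic solutions whose unstable manifolds differ in dimension. These can be made robust by the blenders of Bonatti and D\'iaz \cite{BD96}, and in the presence of complex eigenvalues they lead $C^1$-generically to infinitely many sinks \cite{BD99}. Li and Turaev \cite{LT} showed that blenders arise in generic finite-parameter unfoldings of cycles of coindex one. Berger, Crovisier and Pujals \cite{BCP} used cycles between a saddle and a source to study infinite coexistence in non-invertible surface maps.

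These results do not settle the question for continuous maps with two affine pieces, which govern border-collision bifurcations \cite{Si16}. Such maps admit no local perturbations, and their invariant manifolds cannot have quadratic tangencies. The codimension-one substitute for a tangency is a homoclinic corner, whose generic unfolding creates unstable periodic solutions \cite{Si16b}.

Infinite coexistence does occur for such maps. Following examples in \cite{GaTr83,DoLa08}, Simpson \cite{Si14} identified a codimension-three mechanism in the plane, and Simpson and Tuffley \cite{ST} established it in $N$ dimensions. Two of the three conditions place a branch of the unstable manifold of a saddle inside its stable manifold, forming a {\em subsumed} homoclinic connection. The third is a resonance $\lambda_1\lambda_2 = 1$. The mechanism was later realised in differential equations \cite{Si17}. Without the resonance, a subsumed connection of a dissipative planar saddle unfolds into a sequence of stability regions of single-round periodic solutions, but only consecutive regions overlap \cite{Si20}; see also \cite{SA}. Heterodimensional cycles and blenders in piecewise-linear maps were studied in \cite{GS,Gl}. To our knowledge, infinite coexistence has not been established in any codimension below three.

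Here we prove that the border-collision normal form has Newhouse regions in every dimension $N \ge 2$ (Theorem \ref{th:main}). This follows from a general criterion (Theorem \ref{th:criterion}), under which an unstable manifold has a segment inside the corresponding stable manifold for a locally dense set of parameter values. We also strengthen the two theorems of \cite{ST} in their own setting of single-round periodic solutions (Theorems \ref{th:necessary} and \ref{th:equivalence}).

Notation is fixed in \S\ref{sec:basic}, and connections between periodic solutions are treated in \S\ref{sec:connections}. The theorems are stated in \S\ref{sec:thms}. In \S\ref{sec:example} we verify the criterion for the normal form, which gives Theorem \ref{th:main}. The other proofs occupy \S\ref{sec:proofs}, and \S\ref{sec:conc} lists what remains open.

%=====================================================================
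\section{Piecewise-linear maps and their periodic solutions}
\label{sec:basic}

We largely use the notation of \cite{ST}. Consider maps on $\R^N$ of the form
\begin{equation}
f(x) = \begin{cases} f_L(x) = A_L x + b, & e_1^{\sf T} x \le 0, \\ f_R(x) = A_R x + b, & e_1^{\sf T} x \ge 0, \end{cases}
\qquad A_R = A_L + \xi e_1^{\sf T},
\label{eq:f}
\end{equation}
where $b,\xi \in \R^N$. The two pieces agree on the switching manifold $\Sigma = \{ e_1^{\sf T} x = 0 \}$. A {\em smooth family} is a map \eqref{eq:f} whose coefficients depend smoothly on a parameter $\eta \in \R^d$.

In the {\em border-collision normal form} \cite{Di03,Si16}, with the bifurcation parameter scaled to $1$,
\begin{equation}
A_L = \begin{bmatrix} a^L & e_1 & \cdots & e_{N-1} \end{bmatrix}, \qquad
A_R = \begin{bmatrix} a^R & e_1 & \cdots & e_{N-1} \end{bmatrix}, \qquad b = e_1 .
\label{eq:bcnf}
\end{equation}
The parameter is the pair of first columns, $\eta = (a^L,a^R) \in \R^{2N}$. The map is a homeomorphism when $a^L_N a^R_N > 0$.

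\subsection{Words}

For a word $\cW = \cW_0 \cdots \cW_{n-1}$ in the symbols $L$ and $R$, put $f_\cW = f_{\cW_{n-1}} \circ \cdots \circ f_{\cW_0}$, and let $M_\cW$ be the linear part of this affine map. Thus $f_{\cX\cY} = f_\cY \circ f_\cX$. Changing the symbol $\cW_i$ produces the word $\cW^{\overline{i}}$.

\begin{definition}
A point $x$ {\em follows} $\cW$ if $e_1^{\sf T} f^i(x) \le 0$ whenever $\cW_i = L$, and $e_1^{\sf T} f^i(x) \ge 0$ whenever $\cW_i = R$. It {\em strictly follows} $\cW$ if all these inequalities are strict.
\end{definition}

For a finite word, following is a closed condition on $(x,\eta)$ and strictly following is an open condition.

\subsection{Periodic solutions}

A fixed point $x^\cW$ of $f_\cW$ and its successive images under $f_{\cW_0}, f_{\cW_1}, \ldots$ form a {\em $\cW$-cycle}. The cycle is {\em admissible} if $x^\cW$ follows $\cW$, and {\em regular} if it strictly follows $\cW$. Its {\em multipliers} are the eigenvalues of $M_\cW$. The multipliers of a stable regular cycle have modulus at most $1$. A regular cycle is asymptotically stable exactly when they all have modulus less than $1$, and it then persists under small changes to $\eta$.

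%=====================================================================
\section{Homoclinic and heteroclinic connections}
\label{sec:connections}

Suppose $M_\cX$ is hyperbolic, that is, has no eigenvalue of modulus $1$. There are affine coordinates $(u,v)$, centred at $x^\cX$ and varying smoothly with $\eta$, in which
\begin{equation}
f_\cX(u,v) = (Uu,Sv),
\label{eq:uv}
\end{equation}
where $U^{-1}$ and $S$ have spectral radius less than $1$. Put $J = {\rm diag}(U,S)$, $E^u_\cX = \{ v = 0 \}$ and $E^s_\cX = \{ u = 0 \}$. We identify points with their $(u,v)$-coordinates, except that $e_1^{\sf T} x$ keeps its original meaning. For a second word $\cY$ we write
\begin{equation}
f_\cY(u,v) = \Gamma \begin{bmatrix} u \\ v \end{bmatrix} + \psi, \qquad
\Gamma = \begin{bmatrix} \Gamma_{uu} & \Gamma_{us} \\ \Gamma_{su} & \Gamma_{ss} \end{bmatrix}, \qquad
\psi = \begin{bmatrix} \psi_u \\ \psi_s \end{bmatrix},
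\label{eq:fY}
\end{equation}
and denote the entries of $\Gamma$ and $\psi$ by $\gamma_{ij}$ and $\psi_i$.

We will often assume that $M_\cX$ has simple real eigenvalues $\lambda_1$ and $\lambda_2$ with
\begin{equation}
\beta < |\lambda_2| < 1 < |\lambda_1|,
\label{eq:eig}
\end{equation}
where $\beta$ is the largest modulus of the other eigenvalues ($\beta = 0$ if $N = 2$). We then take $U = \lambda_1$ and $S = {\rm diag}(\lambda_2,\tilde{S})$. Notice that $\lambda_2^{-k} S^k$ converges to the projection onto the first component $v_1$.

\begin{definition}
Let $M_\cX$ and $M_\cZ$ be hyperbolic. A {\em $\cP$-connection} from the $\cX$-cycle to the $\cZ$-cycle is a point $x = (u,0) \in E^u_\cX$ with $u \ne 0$ and $f_\cP(x) \in E^s_\cZ$. It is {\em admissible} if $x$ follows $\cP\cZ^\infty$ and $(U^{-i}u,0)$ follows $\cX$ for all $i \ge 1$. It is {\em regular} if these words are followed strictly, and {\em homoclinic} if $\cZ = \cX$.
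\end{definition}

An admissible connection therefore lies on an orbit of $f$ with itinerary $\cX^\infty \cP \cZ^\infty$. The following lemma controls long passages near a cycle.

\begin{lemma}
\label{le:passage}
Suppose that at $\eta_0$ the $\cX$-cycle is regular and hyperbolic, and that the points $(U^{-i}u^*,0)$, $i \ge 1$, and $(0,S^j v^*)$, $j \ge 0$, strictly follow $\cX$. Then there exist $\ee > 0$ and $k_{\min}$ with the following property. If $|\eta - \eta_0|$, $|u - u^*|$ and $|v - v^*|$ are less than $\ee$, then all the points $(U^{-i}u,0)$ and $(0,S^j v)$ strictly follow $\cX$, and $(U^{-k}u,v)$ strictly follows $\cX^k$ for every $k \ge k_{\min}$.
\end{lemma}

\begin{proof}
Consider the points $(U^{-i}u,S^j v)$ with $1 \le i \le \infty$ and $0 \le j \le \infty$. The powers tend to zero uniformly near $\eta_0$, and the origin strictly follows $\cX$. So there is $j_0$ such that these points strictly follow $\cX$ when $i,j \ge j_0$. If one index is below $j_0$, the other is large, and $\ee$ is small, then the point is close to one of finitely many points that strictly follow $\cX$ by assumption. This covers the cases $i = \infty$, $j = \infty$, and $i + j = k$ with $k$ large.
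\end{proof}

We say that a cycle has a {\em partially subsumed} homoclinic connection if its stable and unstable manifolds share a line segment of positive length. By Lemma \ref{le:passage}, a regular $\cX$-cycle has one if $f_\cY(E^u_\cX) \subset E^s_\cX$ and some homoclinic $\cY$-connection is regular. Under \eqref{eq:eig} the inclusion means $\gamma_{11} = \psi_1 = 0$. These are the two equations for a subsumed connection in \cite{ST}.

%=====================================================================
\section{Main results}
\label{sec:thms}

We call a non-empty open set of parameter values a {\em Newhouse region} if it has a residual subset on which $f$ has infinitely many regular, asymptotically stable periodic solutions.

\begin{theorem}
\label{th:main}
The $N$-dimensional border-collision normal form has a Newhouse region if and only if $N \ge 2$. For $N \ge 2$, the set of parameter values with infinitely many asymptotically stable periodic solutions has Hausdorff dimension at least $2N-2$. For $N \ge 3$ there is a Newhouse region consisting of homeomorphisms.
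\end{theorem}

The underlying criterion involves a second cycle, of focus type. Suppose $M_\cZ$ has non-real eigenvalues $\rho \re^{\pm \ri\theta}$ with $\rho > 1$, and $N-2$ eigenvalues inside the unit circle. Its coordinates \eqref{eq:uv} can then be chosen as $(z,w) \in \mathbb{C} \times \R^{N-2}$, with
\begin{equation}
f_\cZ(z,w) = \left( \rho \re^{\ri\theta} z, Cw \right).
\label{eq:zw}
\end{equation}

\begin{theorem}
\label{th:criterion}
Consider a smooth family with $\eta \in \R^d$, and suppose that at $\eta = \eta_0$
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item the $\cX$-cycle and the $\cZ$-cycle are regular, $M_\cX$ satisfies \eqref{eq:eig} with $|\lambda_1\lambda_2| < 1$, and $M_\cZ$ is as in \eqref{eq:zw};
\item there are a regular $\cP$-connection from the $\cX$-cycle to the $\cZ$-cycle and a regular $\cQ$-connection from the $\cZ$-cycle to the $\cX$-cycle;
\item the affine map taking $(u,v_1)$ to the $z$-coordinate of $f_\cP(u,v_1,0,\ldots,0)$ is invertible, the affine map taking $z$ to the $(u,v_1)$-coordinates of $f_\cQ(z,0)$ is invertible, and $f_\cQ(x^\cZ) \notin E^s_\cX$;
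\item the functions $\mu$, $\theta$ and $\chi = \ln\rho / \ln|\lambda_2|$ of $\eta$ have linearly independent gradients, where $\mu$ is the signed distance from $0 \in \mathbb{C}$ to the $z$-projection of the line $f_\cP(E^u_\cX)$.
\end{enumerate}
Then $\eta_0$ lies in the closure of a Newhouse region $\cN$. The $\cX$-cycle has a partially subsumed homoclinic connection on a dense subset of $\cN$. The subset of $\cN$ with infinitely many asymptotically stable periodic solutions has Hausdorff dimension at least $d-2$.
\end{theorem}

The other two theorems concern single-round periodic solutions of one map. Let $\cX$ and $\cY$ be any words with $\cX_0 \ne \cY_0$, which is only a normalisation \cite{Si14}. Let $K$ be the set of $k$ for which $f$ has a regular, stable $\cX^k\cY$-cycle without the multiplier $1$. For $k \in K$, let $x^k$ be the point of this cycle fixed by $f_{\cY\cX^k}$.

\begin{theorem}
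\label{th:necessary}
Suppose $M_\cX$ is hyperbolic and $K$ is infinite. If $\dim E^u_\cX \le 1$, then $\{ x^k \}$ is bounded. Whenever $\{ x^k \}$ is bounded,
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item the $\cX$-cycle is admissible, and every limit point of the sequence $x^k$ is an admissible homoclinic $\cY$-connection;
\item each such point lies on a line in $E^u_\cX$ that $f_\cY$ maps into $E^s_\cX$;
\item if $K$ contains an infinite arithmetic progression, then some non-empty subcollection of the $N$ eigenvalues of $M_\cX$ has a product of modulus $1$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{th:equivalence}
Suppose \eqref{eq:eig} holds with $\lambda_1,\lambda_2 > 0$, and $c = \gamma_{11}\gamma_{22} - \gamma_{12}\gamma_{21} \ne 0$. Consider the conditions
\begin{equation}
\gamma_{11} = \psi_1 = 0, \qquad \lambda_1\lambda_2 = 1, \qquad (1+c)\,a = \gamma_{12}\psi_2 .
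\label{eq:conds}
\end{equation}
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $K$ is infinite, then $|c| \le 1$, the $\cX$-cycle is admissible, and \eqref{eq:conds} holds for some admissible homoclinic $\cY$-connection $(a,0)$.
\item If $|c| < 1$, the $\cX$-cycle is regular, and \eqref{eq:conds} holds for some regular homoclinic $\cY$-connection $(a,0)$, then $f$ has a regular, asymptotically stable $\cX^k\cY$-cycle for all large $k$.
\item Suppose $K$ is infinite, $\cX\cY = (\cY\cX)^{\overline{0}\,\overline{\alpha}}$ for some $\alpha \ge 1$, and $E^u_\cX$ meets $\Sigma$ in a single point $y_0$. Let $y_\alpha$ be the image of $y_0$ under the first $\alpha$ symbols of $\cY\cX$. Then $y_\alpha \in \Sigma$, $x^\cX \notin \Sigma$ and $c \ge \lambda_2$.
\end{enumerate}
\end{theorem}

Some remarks relate these statements to earlier work and to one another.
\begin{itemize}
\item
Theorem 5.2 of \cite{ST} assumes stability for all large $k$, the extra hypotheses of Theorem \ref{th:equivalence}(c), $c \ne -1$, and $f_{\cY^{\overline{0}}}(E^u_\cX) \not\subset E^s_\cX$. (These exclude the multiplier $1$ for large $k$.) Parts (a) and (c) recover all its conclusions, apart from those on $\cX^k\cY^{\overline{0}}$-cycles, without the last two assumptions. Part (a) needs no relation between the words and provides an admissible homoclinic orbit.
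\item
Part (b) contains Theorem 5.1 of \cite{ST}. Under the assumptions of that theorem, Steps 2 and 6 of its proof show that \eqref{eq:conds} holds with $(a,0)$ strictly between $y_0$ and $f_\cX(y_0)$, and that this connection is regular. Notice that the conditions in (a) and (b) differ only in whether inequalities are strict.
\item
The assumption $c \ne 0$ cannot be dropped from (a). To an example of (b), append an uncoupled contracting coordinate whose multiplier for $\cX$ lies in $(\lambda_2,1)$. The stable cycles remain, but the product of the two leading eigenvalues now exceeds $1$. Theorem \ref{th:necessary}(c) gives the resonance that survives in general.
\item
For $N = 2$ and non-negative eigenvalues, necessary conditions for arbitrary words appear in \cite[Theorem 3.1]{Si14}, assuming $E^u_\cX$ is not parallel to $\Sigma$. It is asked there whether the parallel case permits infinite coexistence with $\psi_1 \ne 0$. By Theorem \ref{th:necessary} it does not.
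\item
For the normal form, the resonance of Theorem \ref{th:necessary}(c) confines $\eta$ to the zeros of the countably many polynomials $\det(I - \wedge^r M_\cX \otimes \wedge^r M_\cX)$, each of which equals $1$ at $\eta = 0$. So does non-hyperbolicity of $M_\cX$. Bounded families of asymptotically stable, regular $\cX^k\cY$-cycles that exist for all large $k$ thus occur only on a meagre set, and cannot account for Theorem \ref{th:main}.
\end{itemize}

%=====================================================================
\section{An example for the border-collision normal form}
\label{sec:example}

In this section we deduce Theorem \ref{th:main} from Theorem \ref{th:criterion}. For $N \ge 2$ let $\eta_0$ be given by
\[
a^L = \left( 1, \tfrac34, 0, \ldots, 0 \right), \qquad a^R = (-2,-4,0,\ldots,0),
\]
and take $\cX = L$, $\cZ = R$, $\cP = RRL$ and $\cQ = R$. The plane $\Pi$ spanned by $e_1$ and $e_2$ is invariant, and on it
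\[
f_L(x,y) = \left( x + y + 1, \tfrac34 x \right), \qquad f_R(x,y) = (-2x + y + 1, -4x).
\]
The fixed points $x^L = \left( -\frac43,-1 \right)$ and $x^R = \left( \frac17,-\frac47 \right)$ are regular. The non-zero eigenvalues of $A_L$ are $\lambda_1 = \frac32$ and $\lambda_2 = -\frac12$, and those of $A_R$ are $2\re^{\pm 2\pi\ri/3}$. This verifies (i). Within $\Pi$, $E^u_L$ is the line $y = \frac{x}{2} - \frac13$ and $E^s_L$ is the line $3x + 2y + 6 = 0$.

For (ii), the first connection is
\[
\left( \tfrac37,-\tfrac{5}{42} \right) \xrightarrow{R}
\left( \tfrac{1}{42},-\tfrac{12}{7} \right) \xrightarrow{R}
\left( -\tfrac{16}{21},-\tfrac{2}{21} \right) \xrightarrow{L} x^R .
\]
The initial point belongs to $E^u_L$. Its preimages in $E^u_L$ have first components $-\frac43 + \frac{37}{21} \left( \frac23 \right)^i < 0$, for $i \ge 1$, so the connection is regular. The second connection lies on the orbit
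\[
\left( \tfrac{1}{24},-\tfrac34 \right) \xrightarrow{R}
\left( \tfrac16,-\tfrac16 \right) \xrightarrow{R}
\left( \tfrac12,-\tfrac23 \right) \xrightarrow{R}
\left( -\tfrac23,-2 \right) \in E^s_L .
\]
Since $A_R^3 = 8I$ on $\Pi = E^u_R$, every earlier preimage lies between $x^R$ and one of the first three points, so has positive first component. The last point and its images have first components $-\frac43 + \frac23 \left( -\frac12 \right)^j < 0$. Hence this connection is also regular.

Both $(u,v_1)$ and $z$ are affine coordinates on $\Pi$, and $f_L$ and $f_R$ are invertible on $\Pi$. Also $f_R(x^R) = x^R \notin E^s_L$. This verifies (iii).

For (iv) it is enough to vary the first two components of $a^L$ and $a^R$. Then $\Pi$ stays invariant, and $(\lambda_1,\lambda_2,\rho,\theta)$ are local coordinates on this subfamily. Varying $\lambda_1$ alone gives $f_L(x,y) = \left( (\lambda_1 - \frac12)x + y + 1, \frac{\lambda_1}{2}x \right)$, and leaves $\theta$, $\chi$ and the line $E^u_L$ unchanged. The point of $\Pi$ that $f_\cP$ sends to $x^R$ is
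\[
(x,y) = \left( \frac27 + \frac{3}{14\lambda_1},\, -\frac12 + \frac{4}{7\lambda_1} \right),
\quad \text{for which} \quad
y - \frac{x}{2} + \frac13 = \frac{13}{28} \left( \frac{1}{\lambda_1} - \frac23 \right).
\]
The function $\mu$ is a smooth non-vanishing multiple of the last quantity, so $\partial\mu/\partial\lambda_1 \ne 0$. As $\theta$ and $\chi$ can be varied independently using $\theta$ and $\rho$, (iv) holds.

Theorem \ref{th:criterion} now gives the Newhouse region and the dimension bound. Its hypotheses hold at all nearby points of the hypersurface $\mu = 0$ (see Step 1 of its proof). Since $\partial\mu/\partial\lambda_1 \ne 0$, for $N \ge 3$ these include points with $a^L_N = a^R_N \ne 0$. Applying the theorem at such a point gives a Newhouse region of homeomorphisms.

Lastly let $N = 1$, and consider a regular, asymptotically stable $\cW$-cycle. The points that follow $\cW\cW$ form a closed interval, not equal to $\R$, that contains $x^\cW$. On it $f_{\cW\cW}$ has slope in $[0,1)$, so the whole interval is attracted to the cycle. An endpoint of the interval has an iterate equal to $0$, so the cycle attracts $0$. There is therefore at most one such cycle, and no Newhouse region. \hfill$\blacksquare$

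%=====================================================================
\section{Proofs of the main results}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:criterion}}

Affine maps act on lines, and we build a blender for this action. The covering argument in Step 4 is the idea of \cite{BD96}, and the use of rationally independent moduli in Step 2 follows \cite{LT}. Step 7 is an $N$-dimensional, qualitative counterpart of \cite{Si20}, followed by the category argument of \cite{Ne74}.

We use the Poincar\'e--Miranda theorem \cite{Ku}: two continuous functions on a rectangle have a common zero if the first takes opposite signs on one pair of opposite sides, and the second does so on the other pair.

\step{1}
We begin with coordinates and a formula for the passage of a line past the focus.

Let $x^\cP = (u^*,0)$ and $(z^*,0)$ be the two connections at $\eta_0$, and write $f_\cQ(z^*,0) = (0,v^*)$. By (iii), we can multiply $z$ by a smooth non-zero complex function of $\eta$ so that the $u$-coordinate of $f_\cQ(z,w)$ is
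\begin{equation}
{\rm Im}(z) - h^* + \omega^{\sf T} w, \qquad h^* \ne 0,
\label{eq:Qu}
\end{equation}
where $h^*$ and $\omega$ depend on $\eta$. This multiplies $\mu$ by a positive function, which preserves (iv) because $\mu(\eta_0) = 0$. At $\eta_0$ we have $z^* = t^* + \ri h^*$ for some real $t^*$, and again by (iii),
\begin{equation}
f_\cQ(t + \ri h^*,0) = \left( 0, v^* + (t - t^*)\hat{v} \right), \qquad \hat{v}_1 \ne 0,
\label{eq:Qv}
\end{equation}
for some vector $\hat{v}$ and all real $t$.

Identify $\ell = (p,q) \in \R^{N-1} \times \R^{N-1}$ with the line $\{ (u,p+uq) \mid u \in \R \}$. Then $E^u_\cX$ is $\ell = 0$, and
\begin{equation}
f_\cX^m(\ell) = \left( S^m p, \lambda_1^{-m} S^m q \right).
\label{eq:Xline}
\end{equation}
For $(\ell,\eta)$ near $(0,\eta_0)$, the $z$-projection of $f_\cP(\ell)$ is a line. So $\ell$ has a unique affine parametrisation $x(t)$, with $u$ increasing, such that
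\[
f_\cP(x(t)) = \left( \re^{\ri\Theta}(t + \ri H),\, w_0 + t w_1 \right)
\]
with $\Theta$ and $H$ real. The quantities $x(t)$, $\Theta$, $H$, $w_0$ and $w_1$ are smooth in $(\ell,\eta)$. We have $H(0,\eta) = \mu$, and $x(0) = x^\cP$ at $(0,\eta_0)$. By (iii), $\kappa = \frac{\partial H}{\partial p_1}(0,\eta)$ is non-zero. From \eqref{eq:zw},
\begin{equation}
f_{\cP\cZ^k}\!\left( x(\rho^{-k}t) \right) =
\left( \re^{\ri(\Theta + k\theta)} \left( t + \ri\rho^k H \right),\, C^k \!\left( w_0 + \rho^{-k} t w_1 \right) \right).
\label{eq:focus}
\end{equation}

Apply Lemma \ref{le:passage} to both cycles, and recall that strictly following $\cP$ or $\cQ$ is an open condition. We obtain $0 < \ee < |u^*|$ such that the following hold for all $\eta$ in a fixed neighbourhood of $\eta_0$ and all large $k$.
\begin{enumerate}[label=(\Alph*),itemsep=0pt]
\item If $|x - x^\cP| < \ee$ and the $z$-coordinate of $f_{\cP\cZ^k}(x)$ is within $\ee$ of $z^*$, then $x$ strictly follows $\cP\cZ^k\cQ$.
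\item The conclusions of Lemma \ref{le:passage} hold for $\cX$, $u^*$ and $v^*$ with this $\ee$.
\end{enumerate}

At nearby $\eta$ with $\mu = 0$, the points $x(0) \in E^u_\cX$ and $(t^* + \ri h^*(\eta),0) \in E^u_\cZ$ are again connections, and they are regular by Lemma \ref{le:passage}. So (i)--(iv) persist along $\mu = 0$. By (iv) we may take $\mu$, $\theta$ and $\chi$ as the first three coordinates of $\eta$. The points at which $1$, $\frac{\theta}{2\pi}$ and $\chi$ are rationally independent are then dense in $\mu = 0$. It suffices to prove the theorem at these points and take the union of the resulting regions. We therefore assume rational independence at $\eta_0$.

\step{2}
Next we find the limiting action of long excursions on lines, at $\eta = \eta_0$.

Let $\sin\phi \ne 0$. The line $\{ \re^{\ri\phi}(t + \ri h) \mid t \in \R \}$ crosses ${\rm Im}(z) = h^*$ where ${\rm Re}(z) = h^*\cot\phi - h/\sin\phi$. Regard it as a line in $E^u_\cZ$. By \eqref{eq:Qu} and \eqref{eq:Qv}, its image under $f_\cQ$ is
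\begin{equation}
\Psi(\phi,h) = \left( v^* + \left( h^*\cot\phi - t^* - \frac{h}{\sin\phi} \right) \hat{v},\; q(\phi) \right),
\label{eq:Psi}
\end{equation}
where the slope $q(\phi)$ does not depend on $h$.

Let $r > 0$. For even $m$ we have $\rho^k\lambda_2^m = |\lambda_2|^{k\chi + m}$, where $\chi < 0$. So by Kronecker's theorem there is a sequence of pairs $k,m \to \infty$ along which
\[
\Theta(0,\eta_0) + k\theta \to \phi \pmod{2\pi}, \qquad \rho^k\lambda_2^m \to r .
\]
Apply \eqref{eq:focus} to the line $f_\cX^m(\ell)$. Since $H(0,\eta_0) = 0$, \eqref{eq:Xline} gives $\rho^k H \to r\kappa p_1$. The angle tends to $\phi$, and the coefficients of the $w$-component tend to zero. By the chain rule these limits hold in $C^1$ on compact sets of $\ell$. The image line under $f_\cQ$ depends smoothly on these data, because $\sin\phi \ne 0$. Hence the action of $f_{\cX^m\cP\cZ^k\cQ}$ on lines converges, in $C^1$ on compact sets, to
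\begin{equation}
\ell \mapsto \Psi(\phi, r\kappa p_1).
\label{eq:limit}
\end{equation}
The first component of \eqref{eq:limit} can be made any non-constant affine function of $p_1$. Indeed $\cot\phi$ sets the constant term, as $h^*\hat{v}_1 \ne 0$. The choice between $\phi$ and $\phi + \pi$ then sets the sign of the slope, and $r$ sets its size.

Also let $\phi_0 = \arg(z^*)$. Along a sequence with $\Theta(0,\eta_0) + k\theta \to \phi_0$, the line $f_{\cP\cZ^k\cQ}(E^u_\cX)$ converges to $\Psi(\phi_0,0) = (v^*,q(\phi_0))$.

\step{3}
Here we select three words that generate a large family of segments of the unstable manifold.

Fix $\delta > 0$ with $3\delta \max(1,|\hat{v}|) < \frac{\ee}{4}|\hat{v}_1|$, and put $s = (p_1 - v_1^*)/\delta$. Choose $(\phi_\pm,r_\pm)$ so that \eqref{eq:limit} acts on $s$ as $s \mapsto \frac34 s \pm \frac12$. Take $q_{\max}$ larger than $|q(\phi_0)|$ and $|q(\phi_\pm)|$, and define the compact convex set of lines
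\[
\cB = \left\{ (p,q) \,\middle|\, |s| \le 3,~ |\tilde{p} - \tilde{v}^*| \le \tfrac{\ee}{2},~ |q| \le q_{\max} \right\},
\]
where a tilde deletes the first component. By the choice of $\delta$, we have $|p - v^*| < \frac{3\ee}{4}$ on $\cB$, and both limit maps send $\cB$ into its interior. Write $\ell = (s,y)$, where $y$ is $(\tilde{p},q)$ scaled to range over a set of diameter less than $\frac18$. The $y$-component of each limit map is an affine function of $s \in [-3,3]$, so its slope has norm below $\frac{1}{48}$.

The {\em core} of a line is its part with $|u| \le \frac{\ee}{4} \min \{ |\sin\phi_0|, |\sin\phi_\pm| \}$. By (B), the following holds for large $m$, uniformly for $\ell \in \cB$ and $\eta$ near $\eta_0$.
\begin{enumerate}
\item[(C)] Each point of $f_\cX^m(\ell)$ within $\ee$ of $x^\cP$ is the image of a core point of $\ell$ that strictly follows $\cX^m$.
\end{enumerate}
This is because the corresponding point of $\ell$ has $|u| \le |\lambda_1|^{-m}(|u^*| + \ee)$, and hence $|v - v^*| < \ee$.

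Consider the limit lines, namely $\Psi(\phi_0,0)$ and the images of $\ell \in \cB$ under the two limit maps. Their core points have the form $f_\cQ(z,0)$ with $|z - z^*| \le \frac{\ee}{2}$. They correspond to bounded $t$ in \eqref{eq:focus}, for which $x(\rho^{-k}t) \to x^\cP$. So, far along the sequences of Step 2, every point that lands in the core satisfies the hypotheses of (A).

Once $k$ and $m$ are fixed, all these strict inequalities persist under small changes to $\eta$, by compactness. We thus obtain a word $\cW_0$ of the form $\cP\cZ^k\cQ$, words $\cW_\pm$ of the form $\cX^m\cP\cZ^k\cQ$, and a closed box $\Omega$ centred at $\eta_0$, such that for all $\eta \in \Omega$:
\begin{enumerate}[label=(P\arabic*),itemsep=0pt]
\item $f_{\cW_0}(E^u_\cX) \in \cB$, and $f_{\cW_\pm}$ induce maps $\Phi_\pm : \cB \to \cB$, $(s,y) \mapsto (s',y')$, that are smooth in $(\ell,\eta)$;
\item $\left| s' - \left( \frac34 s \pm \frac12 \right) \right| < \frac18$, and $\partial_s s' - \frac34$, $\partial_y s'$, $\partial_s y'$ and $\partial_y y'$ have norm less than $\frac{1}{20}$;
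\item each core point of $\Phi_\pm(\ell)$ is the image of a core point of $\ell$ that strictly follows $\cW_\pm$, and each core point of $f_{\cW_0}(E^u_\cX)$ is the image of a point $(a,0)$, with $|a - u^*| < \ee$, that strictly follows $\cW_0$.
\end{enumerate}
By shrinking $\Omega$ we can also assume:
\begin{enumerate}
\item[(P4)] $h^*(\eta)$, $f_\cQ(t^* + \ri h^*(\eta),0)$ and the point $x(0)$ of $E^u_\cX$ are within $\frac{\ee}{4}$ of $h^*(\eta_0)$, $(0,v^*)$ and $x^\cP$, respectively.
\end{enumerate}

From now on $\cV$ denotes any word formed by $\cW_0$ followed by finitely many factors $\cW_\pm$, and $\ell_\cV(\eta) = f_\cV(E^u_\cX) \in \cB$. By (P2), the maps $\Phi_\pm$ contract the norm $|s| + |y|$ by a factor of at most $\frac78$. Differentiating $\ell_{\cV\cW_\pm} = \Phi_\pm(\ell_\cV)$ therefore gives $\| \partial_\mu \ell_{\cV\cW_\pm} \| \le \frac78 \| \partial_\mu \ell_\cV \| + {\rm const}$, and so
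\begin{equation}
\sup_\cV \, \max_{\eta \in \Omega} \| \partial_\mu \ell_\cV(\eta) \| < \infty .
\label{eq:bounded}
\end{equation}

\step{4}
We now prove a covering property. Fix $\eta \in \Omega$, and call $G \in C^1(\cB)$ {\em steep} if $|\partial_y G| < |\partial_s G|$ throughout $\cB$. We claim:
\begin{equation}
\text{if $G$ is steep and has a zero with $|s| < 1$, then } \inf_\cV |G(\ell_\cV)| = 0 .
\label{eq:cover}
\end{equation}

By (P2), $|\partial_s (G \circ \Phi_\pm)| \ge \frac{13}{20} |\partial_s G|$ and $|\partial_y (G \circ \Phi_\pm)| \le \frac{1}{10} |\partial_s G|$, with $\partial_s G$ evaluated at the image point. So both functions $G \circ \Phi_\pm$ are steep.

Let $G(s_0,y_0) = 0$ with $0 \le s_0 < 1$. Integrating along segments from $(s_0,y_0)$ shows that $G$ has one sign where $s > s_0 + \frac18$ and the other sign where $s < s_0 - \frac18$. The line $\Phi_+(-1,y)$ has $s' < -\frac18$, and $\Phi_+(1,y)$ has $s' > \frac98$. Thus $G \circ \Phi_+$ has a zero with $|s| < 1$. If $-1 < s_0 < 0$, the same holds for $G \circ \Phi_-$.

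By induction, for every $j$ some composition $G \circ \Phi_{i_1} \circ \cdots \circ \Phi_{i_j}$ has a zero in $\cB$. For $\cV = \cW_0 \cW_{i_j} \cdots \cW_{i_1}$, contraction gives $G(\ell_\cV) = O\!\left( (7/8)^j \right)$. This proves \eqref{eq:cover}.

\step{5}
Here we define $\cN$ and show that connections to the focus are dense in it.

Let $G(\ell,\eta) = H(f_\cX^m(\ell),\eta)$. By \eqref{eq:Xline}, as $m \to \infty$ we have $G \to \mu$ in $C^1(\cB \times \Omega)$, and $\lambda_2^{-m}(\partial_s G,\partial_y G) \to (\kappa\delta,0)$ uniformly. Using \eqref{eq:bounded} and (P4), fix $m$ so large that (C) holds and
\begin{itemize}[itemsep=0pt]
\item $G(\cdot,\eta)$ is steep for every $\eta \in \Omega$;
\item $\frac{\partial}{\partial\mu} \left[ G(\ell_\cV(\eta),\eta) \right] \ge \frac12$ on $\Omega$ for every $\cV$;
\item $G((v^*,0),\eta)$ takes both signs in the interior of $\Omega$;
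\item the point $x(0)$ of $f_\cX^m(\ell)$ is within $\frac{\ee}{2}$ of $x^\cP$ for all $(\ell,\eta) \in \cB \times \Omega$.
\end{itemize}
Let $\cN$ be the set of $\eta$ in the interior of $\Omega$ for which $G(\cdot,\eta)$ has a zero with $|s| < 1$. It is open by the first property and non-empty by the third. Given $\eta \in \cN$, \eqref{eq:cover} and the second property provide a word $\cV$ and a point $\eta' \in \cN$, arbitrarily close to $\eta$ and differing from it only in $\mu$, with
\begin{equation}
G(\ell_\cV(\eta'),\eta') = 0 .
\label{eq:hit}
\end{equation}

\step{6}
Next we use the rotation at the focus to place a segment of the unstable manifold in $E^s_\cX$.

Fix $\cV$ and $\eta'$ as in \eqref{eq:hit}. From here on $H$, $\Theta$ and $x(t)$ refer to the line $f_\cX^m(\ell_\cV(\eta))$, so they are functions of $\eta$. A {\em slice} is a plane in parameter space on which only $\mu$ and $\theta$ vary. Since $\partial_\mu H \ge \frac12$, we can use $(H,\theta)$ as coordinates near $\eta'$ in its slice. Choose $\theta_k \to \theta(\eta')$ with $\Theta(\eta') + k\theta_k \in 2\pi\mathbb{Z}$. The rectangles
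\[
D_k = \left\{ |H| \le \tfrac1k,~ |\theta - \theta_k| \le \tfrac1k \right\}
\]
shrink to $\eta'$. On $D_k$ the angle $\Theta + k\theta$ is congruent to $\phi = k(\theta - \theta_k) + o(1)$. Here and below, the error terms are uniform on $D_k$.

Let $\cY = \cV\cX^m\cP\cZ^k\cQ$. By \eqref{eq:Qu} and \eqref{eq:focus}, the $u$-coordinate of $f_{\cP\cZ^k\cQ}(x(\rho^{-k}t))$ is $F_1 t + F_0$, where
\[
F_1 = \sin\phi + o(1), \qquad F_0 = \rho^k H \cos\phi - h^* + o(1).
\]
For large $k$, $F_1$ has opposite signs on the sides $\theta = \theta_k \pm \frac1k$. Also $F_0$ has opposite signs on the sides $H = \pm\frac1k$, because $\cos\phi > \frac12$ and $\rho^k/k \to \infty$. So $F_0$ and $F_1$ have a common zero in $D_k$. At any common zero, $f_\cY(E^u_\cX) \subset E^s_\cX$.

Define a continuous function $a$ on $D_k$ by $f_{\cV\cX^m}(a,0) = x(\rho^{-k}t^*)$. For large $k$ the latter point is within $\ee$ of $x^\cP$. By (C) and (P3), $|a - u^*| < \ee$ and $(a,0)$ strictly follows $\cV\cX^m$.

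At any common zero we have $\phi = o(1)$ and $\rho^k H = h^* + o(1)$. So for $t = t^*$ the point \eqref{eq:focus} is $(t^* + \ri h^*(\eta),0) + o(1)$. By (P4) and (A), $(a,0)$ strictly follows $\cY$, and $f_\cY(a,0)$ is within $\frac{\ee}{2}$ of $(0,v^*)$. By (B), $(a,0)$ is a regular homoclinic $\cY$-connection. Hence partially subsumed connections occur densely in $\cN$.

\step{7}
Finally we create stable periodic solutions and apply Baire's theorem.

Fix a large $k$, and write $f_\cY$ as in \eqref{eq:fY}. For large $j$ let
\[
v^j = \left( I - S^j\Gamma_{ss} \right)^{-1} S^j \left( \Gamma_{su} a + \psi_s \right),
\]
which tends to zero uniformly on $D_k$. The point $(a,v^j)$ is fixed by $f_{\cY\cX^j}$ if
\begin{equation}
F_1 = 0, \qquad F_0 + \Gamma_{us} v^j - \lambda_1^{-j} a = 0 .
\label{eq:sink}
\end{equation}
The sign conditions of Step 6 survive this uniformly small change to $F_0$. So \eqref{eq:sink} has a solution $\eta_j \in D_k$ for all large $j$. Pass to a subsequence along which $\eta_j$ converges, necessarily to a common zero of $F_0$ and $F_1$.

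By Step 6, for large $j$ the point $(a,v^j)$ strictly follows $\cY$ at $\eta_j$. Its image is $(\lambda_1^{-j}a,v)$ with $|v - v^*| < \ee$, which strictly follows $\cX^j$ by (B). So the cycle is regular. Its minimal period exceeds $j$, because it has points with the distinct $u$-coordinates $a, \lambda_1^{-1}a, \ldots, \lambda_1^{-j}a$.

Since $F_1 = 0$, we have $\Gamma_{uu} = 0$ at $\eta_j$. Choose $\nu$ with $|\lambda_1| < \nu < |\lambda_2|^{-1}$ at the limiting parameter value. Scaling $v$ by $\nu^j$ shows that $J^j\Gamma$ is similar to
\[
\begin{bmatrix} 0 & (\lambda_1/\nu)^j \Gamma_{us} \\ \nu^j S^j \Gamma_{su} & S^j \Gamma_{ss} \end{bmatrix},
\]
which tends to zero. Thus the cycle is asymptotically stable for large $j$.

Let $\cO_T$ be the open set of $\eta$ for which $f$ has a regular, asymptotically stable cycle of minimal period greater than $T$. Steps 5--7 changed only $\mu$ and $\theta$. So $\cO_T$ is dense in the intersection of $\cN$ with each slice, and hence in $\cN$. Therefore $\cN \cap \bigcap_T \cO_T$ is residual in $\cN$, and by Baire's theorem it meets every slice that meets $\cN$. Its projection to the other $d-2$ coordinates is thus a non-empty open set, so it has Hausdorff dimension at least $d-2$. The box $\Omega$ can be taken arbitrarily small, and the union of the resulting regions has $\eta_0$ in its closure. \hfill$\blacksquare$

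\subsection{Proof of Theorem \ref{th:necessary}}

Write $x^k = (u^k,v^k)$ and $\hat{v}^k = \Gamma_{su}u^k + \Gamma_{ss}v^k + \psi_s$. The fixed point equation is
\begin{equation}
U^{-k}u^k = \Gamma_{uu}u^k + \Gamma_{us}v^k + \psi_u, \qquad v^k = S^k\hat{v}^k .
\label{eq:fp}
\end{equation}
The point $x^k$ follows $\cY\cX^k$. For $1 \le i \le k$, the cycle also contains
\begin{equation}
\left( U^{-i}u^k, S^{k-i}\hat{v}^k \right), \quad \text{which follows } \cX^i .
\label{eq:earlier}
\end{equation}

\step{1}
First we prove boundedness when $\dim E^u_\cX \le 1$.

By \eqref{eq:fp}, $|v^k| = o(1 + |x^k|)$, which settles the case of dimension zero. Let $U = \lambda_1$ be a scalar, and suppose $|x^k| \to \infty$ along a subsequence. We may assume that $x^k/|x^k|$ converges to an unstable eigenvector $\zeta$. Dividing \eqref{eq:fp} by $|x^k|$ gives $\Gamma_{uu} = 0$.

Let $f_0$ be the continuous, positively homogeneous map obtained from \eqref{eq:f} by setting $b = 0$. Dividing the admissibility inequalities by $|x^k|$ shows that the vector $\zeta$ follows $\cY\cX^\infty$ under $f_0$. As $\Gamma_{uu} = 0$, its orbit tends to zero. Similarly, \eqref{eq:earlier} with $i = 2$ shows that $\lambda_1^{-2}\zeta$ follows $\cX^2$ under $f_0$. By homogeneity $\zeta$ follows $\cX^\infty$, so its orbit is unbounded. This is a contradiction.

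\step{2}
Next we prove (a).

A limit point has the form $x^* = (u^*,0)$, and $f_\cY(x^*) \in E^s_\cX$ by \eqref{eq:fp}. Following a word is a closed condition. So $x^*$ follows $\cY\cX^\infty$, and by \eqref{eq:earlier} each $(U^{-i}u^*,0)$ follows $\cX$. Letting $i \to \infty$ shows that the $\cX$-cycle is admissible.

It remains to exclude $x^* = x^\cX$. In that case $f_\cY(x^\cX)$ is an iterate of $x^\cX$ under $f$, so it is fixed by $f^n$, where $n$ is the length of $\cX$. It also follows $\cX$, so it is fixed by $f_\cX$ and equals $x^\cX$. Thus $\psi = 0$. Since $1$ is not a multiplier, $x^k = x^\cX$ for all $k \in K$. But $x^\cX$ follows both $\cX_0$ and $\cY_0$, so lies on $\Sigma$. This contradicts regularity.

\step{3}
Here we prove (b).

Let $r = \dim E^u_\cX$, which is positive by Step 2. The matrix $\wedge^r J^k / \det(U)^k$ converges to the projection onto the exterior product of the unstable directions. Hence
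\[
{\rm trace}\!\left( \wedge^r (J^k\Gamma) \right) = \det(U)^k \left( \det(\Gamma_{uu}) + o(1) \right).
\]
The left side is an elementary symmetric function of the multipliers, so it is bounded for $k \in K$. Thus $\Gamma_{uu}$ is singular. The line through $x^*$ in the direction of a null vector is mapped into $E^s_\cX$.

\step{4}
Finally we prove (c). Suppose that no product has modulus $1$, and restrict $k$ to the progression.

For any fixed matrix $B$ and all large $k$,
\begin{equation}
\det(I - J^k B) - 1 = \sum_{r=1}^N (-1)^r \,{\rm trace}\!\left( (\wedge^r J)^k \wedge^r\! B \right) = \sum_\nu P_\nu(k) \nu^k ,
\label{eq:expoly}
\end{equation}
where the $P_\nu$ are polynomials and $\nu$ ranges over the non-zero products. Along the progression this is again a sum of exponentials with polynomial coefficients. If it is bounded, its generating function has no pole in the open unit disc, so the terms with $|\nu| > 1$ cancel. It then tends to zero.

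For $B = \Gamma$, \eqref{eq:expoly} is bounded by stability. So $\Delta_k = \det(I - J^k\Gamma) \to 1$. Since $x^k = (I - J^k\Gamma)^{-1} J^k \psi$, for any vector $g$ we have
\[
\det\!\left( I - J^k (\Gamma - \psi g^{\sf T}) \right) = \Delta_k \left( 1 + g^{\sf T} x^k \right).
\]
This is bounded, so it also tends to $1$. Therefore $x^k$ tends to the origin $x^\cX$, contradicting Step 2. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{th:equivalence}}

\step{1}
We first derive \eqref{eq:conds} when $K$ is infinite.

By Theorem \ref{th:necessary}, $\gamma_{11} = \psi_1 = 0$, the $\cX$-cycle is admissible, and a subsequence of $x^k$ converges to an admissible connection $(a,0)$ with $a \ne 0$. In particular $c = -\gamma_{12}\gamma_{21}$. The trace of $\wedge^2(J^k\Gamma)$ equals $(\lambda_1\lambda_2)^k (c + o(1))$ and is bounded on $K$, so $\lambda_1\lambda_2 \le 1$. Along the subsequence, \eqref{eq:fp} gives
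\[
u^k = \lambda_1^k \Gamma_{us} S^k \hat{v}^k = (\lambda_1\lambda_2)^k \left( \gamma_{12}(\gamma_{21}a + \psi_2) + o(1) \right).
\]
As $u^k \to a \ne 0$, we obtain $\lambda_1\lambda_2 = 1$ and $(1+c)a = \gamma_{12}\psi_2$.

\step{2}
Next we complete (a) and prove (b) by rescaling.

Assume \eqref{eq:conds}, and put $v = \lambda_1^{-k}V$. In the coordinates $(u,V)$, the affine maps $f_{\cY\cX^k}$ converge to
\[
(u,V) \mapsto \big( \Gamma_{us}V,\, (\gamma_{21}u + \psi_2, 0, \ldots, 0) \big).
\]
The non-zero eigenvalues of this map are $\pm\sqrt{-c}$. So $|c| \le 1$ if $K$ is infinite, which completes (a).

If $|c| < 1$, the limit map has a unique fixed point, and it has $u = a$. For large $k$ the $\cX^k\cY$-cycle is then unique, its multipliers lie inside the unit circle, and the fixed point of $f_{\cY\cX^k}$ tends to $(a,0)$. Under the assumptions of (b), this point strictly follows $\cY$ for large $k$, and its image strictly follows $\cX^k$ by Lemma \ref{le:passage}.

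\step{3}
Lastly we prove (c).

Let $\sigma_0(x) = e_1^{\sf T}x$, and let $\sigma_\alpha(x)$ be $e_1^{\sf T}$ applied to the image of $x$ under the first $\alpha$ symbols of $\cY\cX$. Change the symbol of $\cY\cX$ at position $\alpha$, and then the symbol at position $0$. Since $f_R(x) - f_L(x) = \xi e_1^{\sf T}x$, we obtain
\begin{equation}
f_{\cX\cY}(x) - f_{\cY\cX}(x) = \sigma_0(x)\,\xi_0 + \sigma_\alpha(x)\,\xi_\alpha
\label{eq:flip}
\end{equation}
for constant vectors $\xi_0$ and $\xi_\alpha$. As $\gamma_{11} = \psi_1 = 0$, the $u$-component of \eqref{eq:flip} reads
\[
\Gamma_{us}(S - \lambda_1 I)\,v = \kappa_0\sigma_0(x) + \kappa_\alpha\sigma_\alpha(x),
\]
for scalars $\kappa_0$ and $\kappa_\alpha$. The left side vanishes on $E^u_\cX$, but not identically, because $\gamma_{12} \ne 0$. No multiple of $\sigma_0$ has both properties, since $E^u_\cX \not\subset \Sigma$. Hence $\kappa_\alpha \ne 0$. Setting $x = y_0$ gives $\sigma_\alpha(y_0) = 0$, that is, $y_\alpha \in \Sigma$.

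Write $y_0 = (a_0,0)$. The points $(a/\lambda_1,0)$ and $(a,0)$ follow the different symbols $\cX_0$ and $\cY_0$, so $a_0$ lies in the closed interval between $a/\lambda_1$ and $a$. Thus $a_0 \ne 0$, which means $x^\cX \notin \Sigma$, and $a/a_0 \ge 1$.

By \eqref{eq:flip}, $f_{\cX\cY}(y_0) = f_{\cY\cX}(y_0)$. As in \cite[Lemma 7.1]{ST}, the $v_1$-component of this equation gives $\psi_2 = -(1 + \lambda_1)\gamma_{21}a_0$, using $\lambda_1\lambda_2 = 1$. Substituting into \eqref{eq:conds} and using $1 + c \ge 0$, we find
\[
(1 + \lambda_1)\,c = (1 + c)\,\frac{a}{a_0} \ge 1 + c .
\]
Therefore $c \ge 1/\lambda_1 = \lambda_2$. \hfill$\blacksquare$

%=====================================================================
\section{Discussion}
\label{sec:conc}

For continuous maps with two affine pieces, the frequency of infinite coexistence depends on which itineraries are allowed. A single-round family as in Theorem \ref{th:equivalence} requires three equalities, whatever the words $\cX$ and $\cY$. With unrestricted itineraries, no equality is needed. Partially subsumed connections, although individually of codimension two, are dense in open sets, and they play the role that quadratic tangencies play for smooth maps. As the example of \S\ref{sec:example} also satisfies Theorem \ref{th:criterion} within the family of all maps \eqref{eq:f}, this is not a feature of the normal form alone.

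Two questions are left open. When $N = 2$ the focus is a repeller, and an orbit can land on it only if $f$ is non-invertible. We therefore do not know whether the planar normal form has a Newhouse region of homeomorphisms. Secondly, a residual set may have Lebesgue measure zero. We have shown that the parameter set of infinite coexistence has Hausdorff codimension at most two, but its exact dimension and its measure are undetermined.

\end{document}
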